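# A short proof of sharp stability for the nonlocal Serrin problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dipierro, Poggesi, Thompson and Valdinoci proved stability for the fractional Serrin problem with Hölder exponent $1/(s+2)$. We give a short proof of their theorem, which also yields the optimal exponent $1$. The main observation is that the first moment of the moving-plane difference is exactly the mass of the solution times the distance from the plane to its barycentre.

## 1. Introduction

Let $n\ge1$ and $s\in(0,1)$. Let $\Omega\subset\mathbb R^n$ be a bounded open set of class $C^2$, not necessarily connected, with outer normal $\nu$. Assume that it satisfies the uniform interior sphere condition with radius $r_\Omega$. Let $f\in C^{0,1}_{\rm loc}(\mathbb R)$, and let $u\not\equiv0$ be a weak solution of

$$(-\Delta)^su=f(u)\ \text{ in }\Omega,\qquad u=0\ \text{ in }\mathbb R^n\setminus\Omega,\qquad u\ge0 .$$

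Here $(-\Delta)^su(x)=c_{n,s}\,\mathrm{P.V.}\int (u(x)-u(y))|x-y|^{-n-2s}\,dy$, with the usual normalisation. As in [1], we assume throughout that

$$\psi:=u/\delta^s\in C^1(\overline\Omega),$$

where $\delta$ is a positive regularised distance, equal to $\operatorname{dist}(\cdot,\partial\Omega)$ near $\partial\Omega$. The fractional normal derivative is then $\partial^s_\nu u=-\psi|_{\partial\Omega}$. Put

$$\varepsilon:=[\partial_\nu^su]_{\partial\Omega}=\sup_{\substack{x,y\in\partial\Omega\\x\ne y}}\frac{|\psi(x)-\psi(y)|}{|x-y|},$$

$$\rho(\Omega):=\inf\{\rho_e-\rho_i:\ B_{\rho_i}(x)\subset\Omega\subset B_{\rho_e}(x)\text{ for some }x\in\Omega\},$$

$$D:=\operatorname{diam}\Omega,\qquad L:=[f]_{C^{0,1}([0,\|u\|_\infty])},\qquad M:=\int_{\mathbb R^n}u .$$

The letters $C,c,c_1,c_2$ denote positive constants depending only on $n$ and $s$.

### Previous results

Fall and Jarohs [6] proved the fractional analogue of Serrin's theorem [13]: if $\varepsilon=0$, then $\Omega$ is a ball. The main theorem of Dipierro, Poggesi, Thompson and Valdinoci [1, Theorem 1.1] states that, if $f(0)\ge0$, then

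$$\rho(\Omega)\le C_*\,\varepsilon^{\frac1{s+2}},\qquad C_*=C\left[1+\frac1{r_\Omega^{1-s}\big(f(0)+\|u\|_{L_s}\big)}\right]\Big(\frac DR\Big)^{2n+3+6s}R^{n+2-s}. \tag{1}$$

Here $\|u\|_{L_s}=\int u(x)(1+|x|^{n+2s})^{-1}dx$ and $R=\min\{r_\Omega,\,k_{n,s}L^{-1/(2s)}\}$, for an explicit $k_{n,s}>0$ whose value will not matter. (For $u\equiv0$ the constant is infinite and the statement is void.) For $C^\alpha$ domains, [1, Remark 1.3] indicates the exponent $\alpha/(1+\alpha(s+1))$, which is less than $1/(1+s)$.

The proof in [1] has four stages.

1. An antisymmetric barrier is estimated using Bessel integrals and hypergeometric identities.
2. Quantitative maximum, Hopf and corner lemmas are deduced and combined with the moving-plane argument of [3, 6].
3. A lower bound for $u/\delta^s$ and measure estimates from [3] control the symmetric difference between $\Omega$ and its reflection.
4. An argument from [8] shows that all critical planes pass near one point.

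The simplest version I know uses the recent note [2]. That note streamlines stage 2, but it relies on the computation in stage 1 and does not address stages 3 and 4.

### What is new

**Theorem 1.** *For every $r\in(0,r_\Omega]$, and with no sign condition on $f(0)$,*

$$\rho(\Omega)\le C\,\frac{(1+Lr^{2s})\,D^{n+2+2s}}{r^s\,M}\;[\partial^s_\nu u]_{\partial\Omega}.$$

**Corollary 2** (the main theorem of [1]). *If $f(0)\ge0$, then*

$$\rho(\Omega)\le C_*\max\{1,D^{-\sigma}\}\;[\partial^s_\nu u]_{\partial\Omega}^{\frac1{s+2}},\qquad \sigma:=n+\frac{s(1-s)}{s+2}.$$

For $D\ge1$ this is exactly (1). For $D<1$ the extra factor is a necessary correction. Section 5 shows that, for $n\ge2$, the constant printed in the arXiv version of [1] fails on small ellipsoids and that $\sigma$ cannot be lowered. It also shows that the exponent $1$ in Theorem 1 is optimal.

The whole proof of Theorem 1 is in Sections 2 and 3. Stages 3 and 4 are replaced by the one-line identity (3). The barrier estimate reduces to the triangle inequality. A single pointwise inequality, Lemma 3, replaces all the maximum principles, including those needed to start and move the planes.

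**Borrowed ideas.** The moving-plane method and the alternative in Lemma 5 are due to Alexandrov and Serrin [13]. Lemma 3 combines evaluation at a negative minimum, as in Chen, Li and Li [7], with a kernel bound also used in [1]. Extracting an integral from a touching point is the standard proof of the nonlocal weak Harnack inequality [12, Theorem 2.2]. Our barrier is a variant of the one in [1]. We estimate it through Bochner's relation between dimensions $n$ and $n+2$, which was applied to antisymmetric Harnack inequalities in [4]. The final two-point argument follows [5, 8]. The centre of mass of the domain has been used as an approximate centre of symmetry [9], but I have not seen the exact identity (3) used for this purpose.

### Standard facts

We use no result of [1, 2, 3]. We need only three facts about $(-\Delta)^s$.

**(F1) Interior regularity** [11, Corollary 1.6(a)]. The solution $u$, which is continuous on $\mathbb R^n$, lies in $C^\beta_{\rm loc}(\Omega)$ for every $\beta<1+2s$. Hence the equation holds pointwise in $\Omega$.

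**(F2) Torsion function of a ball** [10]. In $\mathbb R^N$, we have $(-\Delta)^s(r^2-|x-a|^2)_+^s=\Lambda_N$ in $B_r(a)$, where $\Lambda_N>0$ depends only on $N$ and $s$.

**(F3) Semigroup formula.** In every dimension, if $g$ is bounded, continuous, and $C^2$ near $x$, then

$$(-\Delta)^sg(x)=\frac{s}{\Gamma(1-s)}\int_0^\infty\big(g(x)-e^{t\Delta}g(x)\big)\frac{dt}{t^{1+s}}.$$

This follows by writing both sides with second differences and integrating the heat kernel in $t$.

## 2. Three lemmas

Write $x=(x_1,x')$, $H_\mu=\{x_1>\mu\}$ and $x^\mu=(2\mu-x_1,x')$. For $\mu=0$ we write $H$ and $x^*$. A function $w$ is *odd* if $w(x^*)=-w(x)$.

**Lemma 3 (negative minima).** *Let $w\in C(\mathbb R^n)$ be odd and vanish in $H\setminus\Omega$. Suppose that $\min_Hw=-m<0$ is attained at a point $x\in H$ such that $x^*\in\Omega$ and $(-\Delta)^sw(x)$ exists. Then*

$$-(-\Delta)^sw(x)\ \ge\ c_1\,\frac m{x_1^{2s}}+c_2\,\frac{x_1}{D^{n+2+2s}}\int_Hy_1w(y)\,dy .$$

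*Proof.* Let $q=n+2s$. Since $w$ is odd,

$$-\frac{(-\Delta)^sw(x)}{c_{n,s}}=2m\int_H\frac{dy}{|x^*-y|^{q}}+\int_H\big(w(y)+m\big)\Big(\frac1{|x-y|^{q}}-\frac1{|x^*-y|^{q}}\Big)dy .$$

By scaling, the first integral equals $c\,x_1^{-2s}$. In the second, both factors are nonnegative, so we may restrict it to $H\cap\Omega$. There $|x^*-y|\le D$ and $|x^*-y|^2-|x-y|^2=4x_1y_1$. The mean value theorem for $t^{-q/2}$ therefore bounds the kernel below by $2q\,x_1y_1D^{-q-2}$. Finally, $\int_{H\cap\Omega}y_1(w+m)\ge\int_Hy_1w$. ∎

**Lemma 4 (barrier).** *Let $a\in\overline H$ and $r>0$. Let $\varphi$ be the odd function equal to $x_1(r^2-|x-a|^2)^s_+$ in $\overline H$. Then*

$$(-\Delta)^s\varphi\le\Lambda_{n+2}\,x_1\quad\text{in }B_r(a)\cap H .$$

*Proof.* For $x\in\mathbb R^n$ put $\hat x=((x_1,0,0),x')\in\mathbb R^3\times\mathbb R^{n-1}$. Then $\varphi(x)=x_1\Phi(\hat x)$, where

$$\Phi(z,x')=\big(r^2-(|z|-a_1)^2-|x'-a'|^2\big)_+^s,\qquad z\in\mathbb R^3 .$$

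For $t>0$, the function $U=e^{t\Delta}\Phi$ is smooth and radial in $z$. Radial functions on $\mathbb R^3$ satisfy $\partial_\ell^2(\ell U)=\ell\,\Delta_zU$, where $\ell=|z|$. Hence $x_1U(t,\hat x)$ solves the heat equation in $\mathbb R^n$. It has initial value $\varphi$ and at most linear growth, so it equals $e^{t\Delta}\varphi(x)$. Now (F3) gives Bochner's relation

$$(-\Delta)^s\varphi(x)=x_1\,(-\Delta)^s\Phi(\hat x)\qquad\text{for }x\in B_r(a)\cap H .$$

Let $\Psi(X)=(r^2-|X-\hat a|^2)^s_+$ on $\mathbb R^{n+2}$. Since $a_1\ge0$, the triangle inequality gives $\big||z|-a_1\big|\le|z-(a_1,0,0)|$. Thus $\Phi\ge\Psi$ everywhere, with equality at $\hat x$ for $x\in H$. The integral formula and (F2) then give $(-\Delta)^s\Phi(\hat x)\le(-\Delta)^s\Psi(\hat x)=\Lambda_{n+2}$ for $x\in B_r(a)\cap H$. ∎

Call $\mu\in\mathbb R$ *admissible* if

$$x\in H_\mu\ \text{ and }\ x^\mu\in\Omega\quad\Longrightarrow\quad x\in\Omega .$$

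The *critical value* $\lambda$ is the infimum of the non-admissible numbers. It is finite because $\Omega$ is bounded and nonempty. The next lemma is classical, and we prove it for completeness.

**Lemma 5 (critical position).** *Suppose that $\lambda=0$ and $0<r\le r_\Omega$. Then every $\mu\le0$ is admissible. Moreover, there are $a,p\in\overline H$ such that $B=B_r(a)$ and its reflection $B^*$ satisfy*

$$B\cup B^*\subset\Omega,\qquad p\in\partial B,\qquad p,\,p^*\in\partial\Omega .$$

*If $p_1=0$, then $\nu_1(p)=0$.*

*Proof.* Negative $\mu$ are admissible by definition. If $x\in H$ and $x^*\in\Omega$, then $x^\mu\in\Omega$ for $\mu<0$ near $0$, so $x\in\Omega$. Thus $0$ is admissible too.

Take non-admissible $\mu_k\to0$ and points $z^{(k)}\in H_{\mu_k}\setminus\Omega$ whose reflections $y^{(k)}$ in $\partial H_{\mu_k}$ lie in $\Omega$. Along a subsequence, $z^{(k)}\to p\in\overline H\setminus\Omega$ and $y^{(k)}\to p^*\in\overline\Omega$. We have $p^*\notin\Omega$, either because $p^*=p$ or by admissibility. So $p^*\in\partial\Omega$. Define $a$ by $a^*=p^*-r\nu(p^*)$. Then $B^*\subset\Omega$ and $p\in\partial B$.

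If $p_1>0$, then $p\notin B^*$ gives $|p-a^*|\ge r=|p-a|$, that is, $a_1\ge0$.

If $p_1=0$, apply the mean value theorem to a local defining function of $\Omega$ on the segments $[y^{(k)},z^{(k)}]$. In the limit this gives $\nu_1(p)\ge0$. If $\nu_1(p)>0$, then $p-te_1\in\Omega$ and $p+te_1\notin\Omega$ for small $t>0$, contradicting admissibility. So $\nu_1(p)=0$ and $a_1=0$.

In both cases $a_1\ge0$, so $B\setminus H\subset B^*\subset\Omega$. Also $B\cap H\subset\Omega$ by admissibility. Hence $B\subset\Omega$ and $p\in\partial\Omega$. ∎

## 3. Proof of Theorem 1

Let $b=M^{-1}\int y\,u(y)\,dy$ be the barycentre of $u$. In Steps 1–3 we show that, in any orthonormal coordinates,

$$b_1-\lambda\le K\varepsilon,\qquad K:=C\,\frac{(1+Lr^{2s})D^{n+2+2s}}{r^sM}. \tag{2}$$

Translate so that $\lambda=0$. We may assume $b_1>0$, since otherwise (2) is trivial. Put $v_\mu(x)=u(x)-u(x^\mu)$ and $v=v_0$. For $\mu\le0$, admissibility shows that $v_\mu=0$ in $H_\mu\setminus\Omega$. The change of variables $y\mapsto y^\mu$ gives the key identity

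$$\int_{H_\mu}(y_1-\mu)\,v_\mu(y)\,dy=\int_{\mathbb R^n}(y_1-\mu)\,u(y)\,dy=M(b_1-\mu). \tag{3}$$

**Step 1: $v\ge0$ in $H$.**

Let $m(\mu)=-\min_{\overline{H_\mu}}v_\mu\ge0$. This function vanishes for very negative $\mu$, and it is continuous because $u$ is uniformly continuous.

Suppose that $m=m(\mu)>0$ for some $\mu\le0$. Let $x\in H_\mu$ be a minimum point, and put $d=x_1-\mu$. Since $u(x^\mu)>u(x)\ge0$, we have $x^\mu\in\Omega$, and so $x\in\Omega$. The equation, Lemma 3 (translated to $H_\mu$) and (3) give

$$Lm\ \ge\ f(u(x^\mu))-f(u(x))=-(-\Delta)^sv_\mu(x)\ \ge\ c_1\frac m{d^{2s}}+c_2\frac{d\,Mb_1}{D^{n+2+2s}} .$$

Both terms on the right are positive. The first forces $L>0$ and $d\ge(c_1/L)^{1/(2s)}$. The second then forces $m\ge m_0$, for some $m_0>0$ independent of $\mu$. So on $(-\infty,0]$ the continuous function $m$ takes no value in $(0,m_0)$. It therefore vanishes identically there.

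From now on, $a$, $p$ and $B$ are given by Lemma 5, and $\varphi$ is the barrier of Lemma 4.

**Step 2: if $v\ge\tau\varphi$ in $H$, then $\tau\le\tau_0:=2\varepsilon/(2r)^s$.**

For small $t>0$ let $\xi=p-t\nu(p)$, which lies on the segment from $p$ to $a$. The balls $B$ and $B^*$ touch $\partial\Omega$ from inside at $p$ and $p^*$. Hence

$$\delta(\xi)=\delta(\xi^*)=t,\qquad r^2-|\xi-a|^2=t(2r-t).$$

If $p_1>0$, divide $\tau\varphi(\xi)\le v(\xi)$ by $t^s$ and let $t\to0$. This gives

$$\tau p_1(2r)^s\le\psi(p)-\psi(p^*)\le2p_1\varepsilon .$$

If $p_1=0$, then $\xi\in\partial H$. The function $v-\tau\varphi$ vanishes at $\xi$ and is nonnegative in $H$, so $\partial_1(v-\tau\varphi)(\xi)\ge0$. Since $\partial_1\delta(\xi)=-\nu_1(p)=0$, this reads

$$\tau\,t^s(2r-t)^s\le2\,\partial_1u(\xi)=2t^s\,\partial_1\psi(\xi).$$

Dividing by $t^s$ and letting $t\to0$ gives $\tau(2r)^s\le2\partial_1\psi(p)\le2\varepsilon$, because $e_1$ is tangent to $\partial\Omega$ at $p$.

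**Step 3: proof of (2).**

Let $\tau>\tau_0$. The odd function $w=v-\tau\varphi$ vanishes in $H\setminus\Omega$. By Step 2, it has a negative minimum over $H$, at some point $x$. By Step 1,

$$0\le v(x)<\tau\varphi(x)\le\tau r^{2s}x_1 .$$

In particular $x\in B$, so $x,x^*\in\Omega$. The equation and Lemma 4 give

$$-(-\Delta)^sw(x)\le Lv(x)+\tau\Lambda_{n+2}\,x_1\le\tau\,(Lr^{2s}+\Lambda_{n+2})\,x_1 .$$

Compare this with Lemma 3, drop the term containing $m$, and cancel $x_1$. By (3), we obtain

$$Mb_1-\tau\int_Hy_1\varphi\,dy=\int_Hy_1w\,dy\le C\tau\,(1+Lr^{2s})\,D^{n+2+2s}.$$

For $y\in B\cap H$ we have $2y_1=|y-y^*|\le D$. Hence $\int_Hy_1\varphi\le D^2r^{2s}|B|\le CD^{n+2+2s}$. Letting $\tau\downarrow\tau_0$ proves (2).

**Step 4: conclusion.**

Let $y\in\Omega$ and $z\notin\Omega$. Choose coordinates in which $z-y$ is a positive multiple of $e_1$. Then $\mu=(y_1+z_1)/2$ is not admissible, so $\mu\ge\lambda$. By (2),

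$$|y-b|^2-|z-b|^2=2|z-y|\,(b_1-\mu)\le2K\varepsilon\,\big(|y-b|+|z-b|\big).$$

Therefore

$$|y-b|-|z-b|\le2K\varepsilon\qquad\text{for all }y\in\Omega,\ z\notin\Omega .$$

If $b\in\Omega$, balls centred at $b$ give $\rho(\Omega)\le2K\varepsilon$. If $b\notin\Omega$, take $z=b$ to get $\rho(\Omega)\le D\le4K\varepsilon$. ∎

## 4. Proof of Corollary 2

It remains to express the constant in the quantities used in (1). Note that $LR^{2s}\le C$.

Take a ball $B_R(a)\subset\Omega$, and put

$$\eta=(R^2-|x-a|^2)^s_+,\qquad \theta=\frac{f(0)}{\Lambda_n+LR^{2s}}\ge0 .$$

Then $u\ge\theta\eta$. Otherwise $u-\theta\eta$ has a negative global minimum at some $x\in B_R(a)$, and there

$$0>(-\Delta)^s(u-\theta\eta)(x)\ge f(0)-L\theta R^{2s}-\theta\Lambda_n=0,$$

which is absurd. Integrating gives $M\ge cf(0)R^{n+2s}$. Also $M\ge\|u\|_{L_s}$.

Put $\chi=D/R\ge1$ and $Q=\big[r_\Omega^{1-s}(f(0)+\|u\|_{L_s})\big]^{-1}$. Since $r_\Omega\le D$, the two lower bounds on $M$ give

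$$\frac1M\le CQ\,D^{1-s}(1+R^{-n-2s})\le CQ\,\chi^{n+2s}D^{1-s}\max\{1,D^{-n-2s}\}.$$

Theorem 1 with $r=R$ now yields

$$\frac{\rho(\Omega)}D\le CQ\,\chi^{n+3s}\max\{D^{n+2},D^{2-2s}\}\,\varepsilon .$$

The left side is at most $1$, so it is at most its own power $1/(s+2)$. Hence

$$\rho(\Omega)\le C(1+Q)\,\chi^{n+3s}\max\Big\{D^{1+\frac{n+2}{s+2}},\,D^{1+\frac{2-2s}{s+2}}\Big\}\,\varepsilon^{\frac1{s+2}} .$$

In this notation $C_*=C(1+Q)\chi^{n+1+7s}D^{n+2-s}$, so only the powers of $D$ remain to be compared. For $D\ge1$, use

$$1+\frac{n+2}{s+2}=n+2-s-\frac{(n-s)(1+s)}{s+2}\le n+2-s .$$

For $D<1$, use $1+\frac{2-2s}{s+2}=n+2-s-\sigma$. ∎

## 5. Sharpness

This section is not needed for the proofs above. Let $n\ge2$ and $0<h\le1$, and put

$$A=\operatorname{diag}\big((1+h)^{-1},1,\dots,1\big),\qquad\Omega=\{|Ax|<1\},\qquad u=(1-|Ax|^2)_+^s .$$

On the line through $x\in\Omega$ with unit direction $\omega$, the function $u$ is $|A\omega|^{2s}$ times a one-dimensional function of the form in (F2). Polar coordinates therefore give

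$$(-\Delta)^su=c\int_{\mathbb S^{n-1}}|A\omega|^{2s}\,d\omega=:f_0>0\quad\text{in }\Omega .$$

All our hypotheses hold, with $f\equiv f_0$ and $L=0$. On $\partial\Omega$,

$$\psi=(2|A^2x|)^s=2^s\Big(1-\big[(1+h)^{-2}-(1+h)^{-4}\big]x_1^2\Big)^{s/2}.$$

Thus $\varepsilon\le Ch$, while $\rho(\Omega)=h$.

**The exponent $1$ is optimal.** As $h\to0$, the quantities $D$, $M$ and $r_\Omega$ can be kept between positive constants. So $\varepsilon$ cannot be replaced in Theorem 1 by $\varepsilon^\beta$ with $\beta>1$.

**The factor $D^{-\sigma}$ is necessary.** Fix $h=1$, and consider $u_t(x)=t^{3s-1}u(x/t)$ on $t\Omega$ as $t\to0$. Its right-hand side is the constant $t^{s-1}f_0$, its deficit is $t^{2s-2}\varepsilon$, and $R=tr_\Omega$. The square bracket in (1) and the ratio $D/R$ stay bounded. The right side of the inequality in (1) is therefore

$$O\big(t^{\,n+2-s-\frac{2-2s}{s+2}}\big)=O(t^{1+\sigma}),$$

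whereas $\rho(t\Omega)=t$. So on small domains (1) needs a factor of order $D^{-\sigma}$, which is the factor in Corollary 2.
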